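# Robust Dynkin games and game options with Borel payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a continuous-time Dynkin game under nondominated model uncertainty has a value whenever its payoffs are ordered, adapted, right-continuous and integrable under each model. No continuity in the path variable, compactness, separation of the barriers or semimartingale property is assumed. The minimizer has ε-optimal stopping times that are Borel and work for all models at once. We deduce the superhedging duality for game options with Borel payoffs under volatility uncertainty, answering a question of Dolinsky and Gottesman. Right-continuity in time cannot be omitted, even for the $G$-expectation.

## 1. Introduction

One player chooses a stopping time $\tau$. Her opponent chooses a stopping time $\sigma$ and a law $P$ from a family $\mathcal P$ of possibly mutually singular measures. She pays

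$$R(\sigma,\tau)=L_\sigma 1_{\{\sigma<\tau\}}+U_\tau 1_{\{\tau\le\sigma\}},\qquad L\le U .$$

The question is whether

$$\sup_{P\in\mathcal P}\,\sup_\sigma\,\inf_\tau E^P[R(\sigma,\tau)]=\inf_\tau\,\sup_{P\in\mathcal P}\,\sup_\sigma E^P[R(\sigma,\tau)]. \tag{1.1}$$

If $L=-\infty$ before maturity, this is the controller-and-stopper game $\inf_\tau\sup_P E^P[U_\tau]$.

### Previous results

For a single measure, right-continuity of the payoffs suffices (Lepeltier and Maingueneau [12]). In discrete time, Maitra and Sudderth [13] solved the controller-and-stopper game with measurable data. To my knowledge, all general continuous-time results for nondominated families require a modulus of continuity in the path variable $\omega$.

- Nutz and Zhang [19] and Bayraktar and Yao [1] solve the controller-and-stopper game for rewards uniformly continuous in $\omega$, with further continuity assumptions on the family of laws. Perninge [20] treats degenerate controlled equations with locally uniformly continuous rewards.
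- Bayraktar and Yao [2] prove (1.1) for payoffs uniformly continuous in $(t,\omega)$.
- Matoussi, Piozin and Possamaï [14] use second-order BSDEs. Their barriers are uniformly continuous in $\omega$ and strictly separated, and $U$ is a semimartingale under every model. They identify their solution with the value of the game under an additional min–max assumption.
- Dolinsky [5] proves the superhedging duality for game options in discrete time, for upper semicontinuous payoffs, and leaves continuous time open. Dolinsky and Gottesman [6, Lemma 6.1] obtain it in continuous time for Lipschitz payoffs. They call it "a challenging open question" whether it holds "under weaker (than Lipschitz or uniform type of continuity) regularity conditions".

Rodrigues [21] proves a general duality for the seller of an American option. That problem is a double supremum and requires no exchange of infimum and supremum.

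### What is new

We remove every continuity assumption in $\omega$, both on the payoffs and on the family of laws. Theorem 1 proves (1.1), and is new already for the controller-and-stopper game. Theorem 2 constructs the value process and proves the conditional min–max identity of the kind assumed in [14]. Theorem 3 answers the question in [6].

### Method

The usual way to regularize a robust value process is through a global supermartingale property [22, 17]. Here that property fails. For example, if $\mathcal P$ consists of all laws on real continuous paths and $U_t=\arctan\omega_t$, the value process is $U$ itself, which need not be a semimartingale.

We use the idea of Klimsiak [10], which develops the local solutions of Hamadène and Hassani [8]: give up the global semimartingale structure, and recover it on random intervals determined by the barriers alone. On such intervals, a truncation of the robust value is a supermartingale under every model (Section 4). This replaces the continuity estimates of earlier work.

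A second ingredient is an interpolation argument that produces Borel strategies (Section 5). It is in the spirit of the separation arguments of gambling theory [4]. Restricting one player to a time grid, as in Section 3, is a device from [19, 2].

## 2. Setting and results

Let $\Omega$ be the space of continuous, or of càdlàg, paths $\omega:[0,1]\to\mathbb R^d$ with $\omega_0=0$. Put $a_t\omega=\omega_{\cdot\wedge t}$ and $\mathcal F_t=\sigma(a_t)$, with $\mathcal F_{1+}=\mathcal F_1$. Let $\mathbb D_n=2^{-n}\mathbb Z\cap[0,1]$ and $\mathbb D=\bigcup_n\mathbb D_n$.

Let $\mathcal T^0$ and $\mathcal T$ be the $[0,1]$-valued stopping times of $(\mathcal F_t)$ and $(\mathcal F_{t+})$, respectively. They are Borel functions. Under a fixed $P$, every stopping time of the usual augmentation is a.s. equal to a member of $\mathcal T$.

A member of $\mathcal T^0$ is *simple* if it takes values in some $\mathbb D_k$. For $\tau\in\mathcal T$, let $\tau^{(k)}$ be the first point of $\mathbb D_k$ strictly after $\tau$, with $\tau^{(k)}=1$ if $\tau=1$. This is a simple stopping time.

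We fix regular conditional laws $P^\omega_t$ given $\mathcal F_t$ that are Borel functions of $(P,a_t\omega)$. To obtain them, take refining finite partitions generating $\mathcal F_t$. Let $P_t^\omega$ be the weak limit of the elementary conditional laws when it exists, and $P$ otherwise.

**Assumption (P).** $\mathcal P$ is a nonempty analytic set of probability measures on $\Omega$. For each $t\in\mathbb D\cap(0,1)$ there are sets $\mathcal P(t,\omega)=\mathcal P(t,a_t\omega)$ of laws concentrated on $\{a_t=a_t\omega\}$ with the following properties.

- **(P1)** The set $\{(\omega,Q):Q\in\mathcal P(t,\omega)\}$ is analytic.
- **(P2)** If $P\in\mathcal P$, then $P_t^\omega\in\mathcal P(t,\omega)$ for $P$-a.e. $\omega$.
- **(P3)** Let $P\in\mathcal P$ and $\delta>0$, and let $\nu$ be an $\mathcal F_t$-measurable kernel with $\nu(\omega)\in\mathcal P(t,\omega)$ $P$-a.s. Then there is $A\in\mathcal F_t$ with $P(A)>1-\delta$ such that $\int_A\nu(\omega)\,P(d\omega)+P(\,\cdot\,\setminus A)\in\mathcal P$.

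With $A=\Omega$, these are the standard conditions of Nutz and van Handel [18], required only at dyadic times. They hold for $G$-expectations and random $G$-expectations [18], for the strong formulation of volatility uncertainty [15], and for nonlinear Lévy processes [16]. Allowing $A\ne\Omega$ also admits increasing unions of such families, as with measure-dependent volatility bounds.

**Assumption (H).** $U$ is real-valued and $L$ is $[-\infty,\infty)$-valued. Both are $(\mathcal F_t)$-adapted with right-continuous paths, $L\le U$, and $L_1=U_1=:\xi$. The variable $\Psi=\sup_t|U_t|$ is integrable under each $P\in\mathcal P$.

The equality $L_1=U_1$ only names the terminal payoff. A running payoff can be absorbed into $L$ and $U$. **Assumptions (P) and (H) are in force throughout.** Some statements use one of two further conditions.

- **(J)** $U$ has no upward jumps: $\liminf_{s\uparrow t}U_s\ge U_t$ for all $t>0$ and all $\omega$.
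- **(J′)** $\liminf_jE^P[U_{\tau_j}]\ge E^P[U_\tau]$ whenever $P\in\mathcal P$ and $\tau_j\uparrow\tau$ in $\mathcal T$.

By Fatou's lemma, (J) implies (J′).

**Theorem 1 (value).**

(a) Identity (1.1) holds with $\sigma,\tau$ ranging over $\mathcal T$. Hence every order of the three optimizations gives the same finite value $v$.

(b) Under (J′), the infimum on the right of (1.1) is attained in $\mathcal T$.

(c) Under (J), identity (1.1) also holds over $\mathcal T^0$, with the same value.

**Theorem 2 (value process).** There is one process $Y$ with the following properties under every $P\in\mathcal P$.

(a) Almost surely, $Y$ is right-continuous and $L\le Y\le U$. It is a.s. càdlàg if $U$ is càdlàg. It is a supermartingale on every stochastic interval $[\alpha,\beta]$ such that $Y\le U-\varepsilon$ on $[\alpha,\beta)$ for some $\varepsilon>0$.

(b) Let $t<1$ and $\mathcal Q=\{Q\in\mathcal P:Q=P\text{ on }\mathcal F_{t+}\}$. With $\sigma,\tau\ge t$ ranging over $\mathcal T$, we have $P$-a.s.

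$$
\begin{aligned}
Y_t&=\operatorname*{ess\,sup}_{Q\in\mathcal Q}\operatorname*{ess\,sup}_{\sigma}\operatorname*{ess\,inf}_{\tau}E^Q[R(\sigma,\tau)\mid\mathcal F_{t+}]\\
&=\operatorname*{ess\,inf}_{\tau}\operatorname*{ess\,sup}_{Q\in\mathcal Q}\operatorname*{ess\,sup}_{\sigma}E^Q[R(\sigma,\tau)\mid\mathcal F_{t+}].
\end{aligned}
$$

(c) Under (J′), the first contact time $\hat\tau=\inf\{t:Y_t=U_t\}$ satisfies $\sup_\sigma E^P[R(\sigma,\hat\tau)]\le v$.

For the last result, let $S$ be a continuous adapted vector process. Suppose that $S$ is a local martingale under each $P\in\mathcal P$. Suppose also that $\mathcal P$ is *saturated*: it contains every local martingale measure for $S$ that is equivalent to one of its members. The uncertain volatility model is an example.

Let $\mathbb G$ be $(\mathcal F_{t+})$ augmented by the sets that are null for all $P\in\mathcal P$. Let $\mathcal H$ consist of the $\mathbb G$-predictable $H$ for which $H\cdot S$ is defined and is a supermartingale under each $P\in\mathcal P$. The seller's price $\pi$ of the game option is the infimum of all $x$ for which some $(H,\tau)\in\mathcal H\times\mathcal T$ satisfies

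$$x+(H\cdot S)_{t\wedge\tau}\ge R(t,\tau)\quad\text{for all }t,\quad P\text{-a.s., for every }P\in\mathcal P .$$

**Theorem 3 (game options).** If $U$ is càdlàg, then

$$\pi=\sup_{P\in\mathcal P}\,\sup_{\sigma\in\mathcal T}\,\inf_{\tau\in\mathcal T}E^P[R(\sigma,\tau)].$$

Under (J), the infimum defining $\pi$ is attained.

We prove upper bounds for $R$ and lower bounds for

$$R^-(\sigma,\tau)=L_\sigma1_{\{\sigma\le\tau\}}+U_\tau1_{\{\tau<\sigma\}}\le R(\sigma,\tau).$$

So the theorems hold under either convention for ties.

### Measurability tools

A function $g$ is *upper semianalytic* (u.s.a.) if every set $\{g>c\}$ is analytic. Such functions are universally measurable. They are stable under countable suprema and infima, under integration against Borel kernels, and under suprema over the sections of an analytic set. In the last case, universally measurable $\varepsilon$-maximizers exist where the supremum is finite. See [3, Lemma 7.30 and Propositions 7.47, 7.48, 7.50]. We use the convention $\infty-\infty=-\infty$.

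Call $g$ *$t$-determined* if it is universally measurable and $g=g\circ a_t$. Then $g$ is $P$-a.s. equal to an $\mathcal F_t$-measurable function, and its law depends only on $P|_{\mathcal F_t}$.

We also use the first reflection theorem in its dual form [9, Theorem 35.10].

> **Reflection theorem.** Let $\Phi$ be a family of subsets of a Polish space $E$. Suppose that $\{z:B_z\in\Phi\}$ is coanalytic for every Polish space $Z$ and every analytic $B\subset Z\times E$. Then each analytic member of $\Phi$ is contained in a Borel member of $\Phi$.

## 3. The game under one measure

Put $L^m_r=L_r$ for $r\in\mathbb D_m$, and $L^m_r=-\infty$ otherwise. Let $s<t$ belong to $\mathbb D_m$, let $n\ge m$, and let $g$ be $t$-determined. For any probability $P$, define on $\mathbb D_n\cap[s,t]$

$$y^{m,n}_t=g,\qquad y^{m,n}_r(\omega)=U_r(\omega)\wedge\Big(L^m_r(\omega)\vee\int y^{m,n}_{r+2^{-n}}\,dP^\omega_r\Big). \tag{3.1}$$

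Set

$$D^P_{s,t}g=\sup_m\inf_{n\ge m}y^{m,n}_s,\qquad d_{s,t}(P,g)=E^P[D^P_{s,t}g],$$

where $m$ ranges over the integers with $s,t\in\mathbb D_m$.

**Lemma 4.** In (a) and (b), let $P\in\mathcal P$ and let $g,g'$ be $P$-integrable. Relations hold $P$-a.s.

(a) $D^P_{s,t}$ is monotone and depends only on $P|_{\mathcal F_t}$. Moreover, for dyadic $s<u<t$,
$$|D^P_{s,t}g-D^P_{s,t}g'|\le E^P[\,|g-g'|\mid\mathcal F_s],\qquad D^P_{s,t}=D^P_{s,u}D^P_{u,t}.$$

(b) $L_s\vee E^P[\,g\wedge\inf_{[s,t]}U\mid\mathcal F_s]\le D^P_{s,t}g\le U_s$.

(c) If $g_z(\omega)$ is jointly u.s.a., with $z$ in a Polish space, then so is $(z,P,\omega)\mapsto D^P_{s,t}g_z(\omega)$.

(d) If $g$ is Borel, then $D^P_{s,t}g(\omega)=d_{s,t}(P^\omega_s,g)$ for $P$-a.e. $\omega$.

*Proof.* Backward induction gives $|y_r^{m,n}|\le E^P[\Psi\vee|g|\mid\mathcal F_r]$. These variables increase with $m$. They decrease with $n$ almost surely, because $L^m=-\infty$ at each newly inserted grid point. Thus both limits in the definition of $D^P_{s,t}$ hold in $L^1(P)$.

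Assertions (a) and (b) hold for each recursion (3.1), and they pass to the limit. For the composition rule, note that composition is preserved under strong limits of $L^1$ contractions. Assertion (c) follows from the stability properties of u.s.a. functions.

For (d), apply the tower property to countable generating algebras. For $P$-a.e. $\omega$ and every dyadic $r\ge s$, it shows that $P_r^{\,\cdot}$ is also a conditional law of $Q=P^\omega_s$ given $\mathcal F_r$. Hence $D^Q_{s,t}g=D^P_{s,t}g$ $Q$-a.s. The latter function is $\mathcal F_s$-measurable, and $Q(a_s=a_s\omega)=1$ for $P$-a.e. $\omega$. Integrating against $Q$ gives (d). ∎

**Lemma 5.** Let $P\in\mathcal P$ and $s\in\mathbb D$, $s<1$. There are simple stopping times $\sigma_m\ge s$ and integrable $\mathcal F_s$-measurable variables $y^m_s\uparrow D^P_{s,1}\xi$ such that

$$E^P[R^-(\sigma_m,\tau)\mid\mathcal F_s]\ge y^m_s\qquad\text{for all }\tau\in\mathcal T,\ \tau\ge s .$$

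*Proof.* Use (3.1) with $t=1$ and $g=\xi$. Put $y^m_r=\inf_ny^{m,n}_r$ and

$$\sigma_m=\min\{r\in\mathbb D_m\cap[s,1]:y^m_r=L_r\}.$$

For $r\in\mathbb D_n$ with $s\le r<\sigma_m$, we have $y_r^{m,n}\ge y_r^m>L^m_r$ a.s. By (3.1), $y^{m,n}$ stopped at $\sigma_m$ is therefore a submartingale. For simple $\tau\ge s$, optional sampling and $n\to\infty$ give

$$y^m_s\le E^P[y^m_{\sigma_m\wedge\tau}\mid\mathcal F_s]\le E^P[R^-(\sigma_m,\tau)\mid\mathcal F_s].$$

For general $\tau$, right-continuity gives $R^-(\sigma_m,\tau^{(k)})\to R^-(\sigma_m,\tau)$. The convergence is dominated, since $L_{\sigma_m}=y^m_{\sigma_m}$ is integrable. ∎

## 4. Localization

In this section $P\in\mathcal P$ is fixed, $E=E^P$, and $M_t=E[\Psi\mid\mathcal F_t]$.

A *$P$-supersolution* is a family $(W_t)_{t\in\mathbb D}$ such that each $W_t$ is $t$-determined and integrable, $W_1=\xi$, and

$$D^P_{s,t}W_t\le W_s\le U_s\quad\text{a.s., for all }s<t\text{ in }\mathbb D .$$

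Under the fixed measure $P$ we may treat $W_t$ as $\mathcal F_t$-measurable. Lemma 4(b) with $t=1$ gives

$$L_s\le W_s\le U_s,\qquad |W_s|\le M_s. \tag{4.1}$$

In particular, the values of $W$ at simple stopping times are uniformly integrable.

Replacing $L^m$ by $-\infty$ in (3.1) lowers the result and gives the recursion of a discrete optimal stopping problem. Its value decreases with $n$. Hence, for dyadic $s<t$, the optimal stopping times $\rho_n$ of these problems are simple, take values in $[s,t]$, and satisfy

$$\lim_nE\big[U_{\rho_n}1_{\{\rho_n<t\}}+W_t1_{\{\rho_n=t\}}\mid\mathcal F_s\big]\le W_s, \tag{4.2}$$

with convergence in $L^1$.

Define, on every path,

$$\overline W_t=\limsup_{r\downarrow t,\ r>t,\ r\in\mathbb D}W_r\quad(t<1),\qquad\overline W_1=\xi .$$

**Proposition 6.** Almost surely, this upper limit is a limit for every $t<1$. The process $\overline W$ is a.s. right-continuous, is of class (D), and lies between $L$ and $U$. If $U$ is càdlàg, then $\overline W$ is a.s. càdlàg.

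*Proof.* Fix $\delta>0$ and $\alpha\in\mathcal T$. Define the following, using the barrier alone:

$$\beta=\inf\{r\in\mathbb D:r>\alpha,\ |U_r-U_\alpha|>\delta\}\wedge1,\qquad b=U_\alpha-\delta .$$

Then $\beta\in\mathcal T$, and $\beta>\alpha$ on $\{\alpha<1\}$. Put $K=M+\delta$, and for $r\in\mathbb D$ let

$$N_r=\begin{cases}2K_r,&r\le\alpha,\\ (W_r\wedge b)+K_r,&\alpha<r\le\beta,\\ 0,&r>\beta.\end{cases}$$

On $\{\alpha<r\}$, the variable $b$ is $\mathcal F_r$-measurable and $|b|\le K_r$. So $N$ is adapted and $0\le N\le2K$.

We claim that $N$ is a supermartingale. Fix dyadic $s<t$. The inequality $E[N_t\mid\mathcal F_s]\le N_s$ is clear on $\{s\le\alpha\}$ and on $\{s>\beta\}$. On $C=\{\alpha<s\le\beta\}$ we have $N_t\le b+K_t$, and therefore

$$E[N_t\mid\mathcal F_s]\le b+K_s\quad\text{on }C. \tag{4.3}$$

Next, every simple $\rho$ with values in $[s,t]$ satisfies

$$E[N_t\mid\mathcal F_\rho]\le U_\rho1_{\{\rho<t\}}+W_t1_{\{\rho=t\}}+K_\rho\quad\text{on }C .$$

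There are three cases.

- If $\rho=t$, use $N_t\le W_t+K_t$.
- If $\rho<t$ and $U_\rho\ge b$, use $N_t\le b+K_t$.
- If $\rho<t$ and $U_\rho<b$, then $\beta\le\rho<t$. So $N_t=0$, while $U_\rho+K_\rho\ge0$.

Conditioning on $\mathcal F_s$ and using (4.2) gives $E[N_t\mid\mathcal F_s]\le W_s+K_s$ on $C$. Together with (4.3), this proves the claim.

Thus, almost surely, $N-K$ has one-sided limits along $\mathbb D$ everywhere. On $\mathbb D\cap(\alpha,\beta)$,

$$0\le W-(N-K)=(W-b)^+\le2\delta .$$

Hence the oscillation of $W$ is at most $2\delta$ from the right at each point of $[\alpha,\beta)$, and from the left at each point of $(\alpha,\beta]$.

Start from $\zeta_0=0$ and iterate the map $\alpha\mapsto\beta$, taking suprema at countable limit ordinals. The numbers $E\zeta_i$ increase strictly until $\zeta_i=1$ a.s., so this happens at a countable ordinal. The countably many intervals $[\zeta_i,\zeta_{i+1})$ then cover $[0,1)$ a.s. If $U$ is càdlàg, each path reaches $1$ in finitely many steps, and the intervals $(\zeta_i,\zeta_{i+1}]$ cover $(0,1]$.

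Letting $\delta\downarrow0$ along a sequence gives the required limits. The other assertions follow from (4.1) and the right-continuity of $L$ and $U$. ∎

**Proposition 7.** Let $\alpha\le\beta$ be stopping times. Suppose that either

(i) $\overline W\le U-\varepsilon$ on $[\alpha,\beta)$ for some $\varepsilon>0$, or

(ii) (J′) holds and $\overline W<U$ on $[\alpha,\beta)$.

Then $\overline W$ is a supermartingale on $[\alpha,\beta]$, in the usual augmented filtration.

*Proof.* For stopping times $\rho,\gamma\le\beta$, put

$$F_\rho=U_\rho1_{\{\rho<\beta\}}+\overline W_\beta1_{\{\rho=\beta\}},\qquad I(\gamma)=\inf_{\gamma\le\rho\le\beta}E[F_\rho].$$

*Step 1. We show that $E[\overline W_\gamma]\ge I(\gamma)$ for every $\gamma\le\beta$.*

Write $\mathbb D_k=\{t_i\}$, $\gamma'=\gamma^{(k)}$ and $\beta'=\beta^{(k)}$. On each $[t_i,t_{i+1}]$ take $\rho^i=\rho^i_n$ from (4.2). Let $\rho$ be the smallest $\rho^i$ such that $\gamma'\le t_i<\beta'$ and $\rho^i<t_{i+1}$. If there is none, let $\rho=\beta'$. The event

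$$C_i=\{\gamma'\le t_i<\beta',\ \text{and }\rho^j=t_{j+1}\text{ for all }j<i\text{ with }t_j\ge\gamma'\}$$

belongs to $\mathcal F_{t_i}$. Telescoping gives

$$
U_\rho1_{\{\rho<\beta'\}}+W_{\beta'}1_{\{\rho=\beta'\}}-W_{\gamma'}
=\sum_i1_{C_i}\big(U_{\rho^i}1_{\{\rho^i<t_{i+1}\}}+W_{t_{i+1}}1_{\{\rho^i=t_{i+1}\}}-W_{t_i}\big).
$$

By (4.2), the expectation of the right side has nonpositive upper limit as $n\to\infty$. Since $\overline W_\beta\le U_\beta$, the left side is at least $F_{\rho\wedge\beta}-\eta_k-W_{\gamma'}$, where

$$\eta_k=\sup_{[\beta,\beta']}|U-U_\beta|+|W_{\beta'}-\overline W_\beta| .$$

Therefore $E[W_{\gamma'}]\ge I(\gamma)-E[\eta_k]$. By Proposition 6 and uniform integrability, $\eta_k\to0$ and $W_{\gamma^{(k)}}\to\overline W_\gamma$ in $L^1$. This proves Step 1.

*Step 2. We show that $I(\alpha)=E[\overline W_\beta]$.*

For $\alpha\le\rho\le\beta$, Step 1 gives $E[\overline W_\rho]\ge I(\rho)\ge I(\alpha)$. Hence

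$$E[F_\rho]\ge I(\alpha)+E\big[(U_\rho-\overline W_\rho)1_{\{\rho<\beta\}}\big]. \tag{4.4}$$

In case (i), every minimizing sequence $\rho_j$ therefore has $P(\rho_j<\beta)\to0$, and the claim follows.

In case (ii), let $\rho_j\uparrow\rho\le\beta$. Then

$$F_{\rho_j}\ge U_{\rho_j}-(U_\beta-\overline W_\beta)1_{\{\rho=\beta\}},$$

so (J′) gives $\liminf_jE[F_{\rho_j}]\ge E[F_\rho]$. A right-continuous process of class (D) with this property admits a minimizing stopping time [7, 11]. By (4.4), the minimizer for $I(\alpha)$ equals $\beta$ a.s.

The two steps give $E[\overline W_\alpha]\ge E[\overline W_\beta]$. The hypothesis is inherited by every ordered pair of stopping times in $[\alpha,\beta]$, so this inequality holds for all such pairs. That is the supermartingale property. ∎

For $t<1$ and $\varepsilon>0$, define

$$\tau_t^\varepsilon=\inf\{r\in\mathbb D:r>t,\ \overline W_r>U_r-\varepsilon\}\wedge1. \tag{4.5}$$

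This formula does not involve $P$. If all $W_r$ are Borel, then $\tau_t^\varepsilon\in\mathcal T$.

By right-continuity, a.s. $\overline W\le U-\varepsilon$ on $[t,\tau_t^\varepsilon)$, and $\overline W\ge U-\varepsilon$ at $\tau_t^\varepsilon$. So for every stopping time $\sigma\ge t$, Proposition 7 gives

$$R(\sigma,\tau_t^\varepsilon)\le\overline W_{\sigma\wedge\tau_t^\varepsilon}+\varepsilon,\qquad E[R(\sigma,\tau_t^\varepsilon)\mid\mathcal F_{t+}]\le\overline W_t+\varepsilon. \tag{4.6}$$

Finally, Lemma 4(b) gives $W_0\ge E[W_r\wedge\inf_{[0,r]}U]$. Letting $r\downarrow0$, we obtain

$$E[\overline W_0]\le W_0. \tag{4.7}$$

## 5. Borel supersolutions

Call $g$ *admissible at $t$* if it is $\mathcal F_t$-measurable, $g\le U_t$, and $g$ is integrable under each $P\in\mathcal P$. For such $g$ and dyadic $0<s<t$, put

$$G_{s,t}g(\omega)=\sup_{Q\in\mathcal P(s,\omega)}d_{s,t}(Q,g),\qquad\sup\emptyset=-\infty .$$

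By (P1) and Lemma 4(c), this function is u.s.a. It is $s$-determined and is everywhere at most $U_s$.

**Lemma 8.** Let $P\in\mathcal P$. Then $D^P_{s,t}g\le G_{s,t}g$ $P$-a.s. Moreover, there are $P_j\in\mathcal P$, equal to $P$ on $\mathcal F_s$, such that $D^{P_j}_{s,t}g\to G_{s,t}g$ in $L^1(P)$.

*Proof.* The inequality follows from (P2) and Lemma 4(d). In particular, $f=G_{s,t}g$ is $P$-integrable.

On $\{f>-\infty\}$, choose a universally measurable $\nu(\omega)\in\mathcal P(s,\omega)$ with $d_{s,t}(\nu(\omega),g)\ge f(\omega)-1/j$. Compose $\nu$ with $a_s$ and change it on a $P$-null set to make it $\mathcal F_s$-measurable.

Apply (P3) with $\delta=1/j$ to get a set $A_j$ and a law $P_j\in\mathcal P$. Then $P_j=P$ on $\mathcal F_s$. The conditional law of $P_j$ given $\mathcal F_s$ is $\nu(\omega)$ on $A_j$ and $P_s^\omega$ elsewhere. By Lemma 4(d), $D^{P_j}_{s,t}g$ is a.s. within $1/j$ of $f$ on $A_j$, and equals $D^P_{s,t}g$ elsewhere. This gives the convergence. ∎

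The function $G_{s,t}g$ need not be Borel. The next lemma replaces it by a Borel majorant without spoiling a prescribed bound at an earlier time.

For Theorem 2 we also allow the earlier time to be a symbol $t+$, where $t\in[0,1)$. For dyadic $r>t$, define

$$D^P_{t+,r}g=\limsup_kD^P_{t^{(k)},r}g .$$

By backward martingale convergence, Lemma 4(a) remains valid for $s=t+$. So does Lemma 4(c), and

$$D^P_{t+,r}g\ge E^P\big[g\wedge\inf\nolimits_{[t,r]}U\mid\mathcal F_{t+}\big]. \tag{5.1}$$

**Lemma 9 (interpolation).** Let $u<r$ be dyadic. Let $s$ be a dyadic time before $u$, or $s=t+$ with $t<u$. Let $\mathcal Q\subset\mathcal P$ be analytic, and suppose it contains each $P'\in\mathcal P$ that agrees on $\mathcal F_u$ with one of its members.

Suppose that $g$ is admissible at $r$, that $h$ is $\mathcal F_u$-measurable, and that $D^P_{s,r}g\le h$ $P$-a.s. for all $P\in\mathcal Q$. Then there is $w$, admissible at $u$, such that

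$$D^P_{u,r}g\le w\quad\text{and}\quad D^P_{s,u}w\le h\qquad P\text{-a.s., for all }P\in\mathcal Q .$$

*Proof.* Put $f=G_{u,r}g$. For $P\in\mathcal Q$, take $P_j$ from Lemma 8 at time $u$. Then $P_j\in\mathcal Q$, and Lemma 4(a) gives

$$D^P_{s,u}D^{P_j}_{u,r}g=D^{P_j}_{s,r}g\le h .$$

This holds $P_j$-a.s., hence $P$-a.s., since all terms are $\mathcal F_u$-measurable. Passing to the limit,

$$D^P_{s,u}f\le h\quad P\text{-a.s., for all }P\in\mathcal Q. \tag{5.2}$$

Give the rationals $\mathbb Q$ the discrete topology. For analytic $A\subset\Omega\times\mathbb Q$, define

$$f_A(\omega)=U_u(\omega)\wedge\sup\{q:(a_u\omega,q)\in A\}.$$

Let $\Phi$ be the family of analytic $A$ such that $P(D^P_{s,u}f_A>h)=0$ for all $P\in\mathcal Q$.

We check the hypothesis of the reflection theorem. Let $B\subset Z\times\Omega\times\mathbb Q$ be analytic. Then $f_{B_z}(\omega)$ is jointly u.s.a. By Lemma 4(c), and because $h$ is Borel, the set

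$$\{(z,P,\omega):D^P_{s,u}f_{B_z}(\omega)>h(\omega)\}$$

is analytic. The $P$-measure of its section is therefore u.s.a. in $(z,P)$. Hence $\{z:B_z\notin\Phi\}$ is the projection of the analytic set

$$\{(z,P):P\in\mathcal Q,\ P(D^P_{s,u}f_{B_z}>h)>0\},$$

and is analytic, as required.

The set $A_0=\{(\omega,q):f(\omega)>q\}$ is analytic, and $f_{A_0}=f$. By (5.2), $A_0\in\Phi$. Reflection gives a Borel set $A_1\supset A_0$ in $\Phi$. Then $w=f_{A_1}$ is $\mathcal F_u$-measurable and $f\le w\le U_u$. By Lemma 8, it is admissible and satisfies the first inequality. The second holds because $A_1\in\Phi$. ∎

Put $v=\sup_{P\in\mathcal P}d_{0,1}(P,\xi)$. This is finite by Lemma 4(b). We will see that it is the value in Theorem 1.

**Proposition 10.** There is a family $(W_t)_{t\in\mathbb D}$ of Borel functions, with $W_0=v$, that is a $P$-supersolution for every $P\in\mathcal P$.

*Proof.* Start with $W_0=v$ and $W_1=\xi$, and enumerate $\mathbb D\cap(0,1)$. Given the next point $u$, let $s<u<r$ be its neighbours among the points already treated. Apply Lemma 9 with $\mathcal Q=\mathcal P$, $g=W_r$ and $h=W_s$, and set $W_u=w$.

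At each stage, $D^P_{s,r}W_r\le W_s$ holds for neighbouring points. By monotonicity and the composition rule, it holds for all pairs of treated points. ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

(a) Take $W$ from Proposition 10, and let $\tau^\varepsilon=\tau_0^\varepsilon\in\mathcal T$ be given by (4.5). Lemma 5 at $s=0$ gives

$$v\le\sup_P\,\sup_{\sigma\in\mathcal T^0}\,\inf_{\tau\in\mathcal T}E^P[R^-(\sigma,\tau)]. \tag{6.1}$$

By (4.6) and (4.7),

$$\sup_P\,\sup_{\sigma\in\mathcal T}E^P[R(\sigma,\tau^\varepsilon)]\le v+\varepsilon. \tag{6.2}$$

The left side of (1.1) never exceeds the right side, so both equal $v$.

(b) The times $\tau_j=\tau^{1/j}$ increase to some $\tau^*\in\mathcal T$. Fix $P$ and $\sigma$. The events $A_j=\{\tau_j\le\sigma\}$ decrease to $A=\{\tau^*\le\sigma\}$. Proposition 7 and (4.7) give

$$E^P\big[\overline W_\sigma1_{A_j^c}+U_{\tau_j}1_{A_j}\big]\le v+1/j .$$

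For fixed $k$, apply (J′) to the stopping times $\tau_j1_{A_k}+\tau^*1_{A_k^c}$, $j\ge k$. This yields

$$\liminf_jE^P[U_{\tau_j}1_{A_k}]\ge E^P[U_{\tau^*}1_{A_k}].$$

Since $E^P[\Psi1_{A_k\setminus A}]\to0$, it follows that

$$E^P[R(\sigma,\tau^*)]\le E^P\big[\overline W_\sigma1_{A^c}+U_{\tau^*}1_A\big]\le v .$$

(c) Write $\tau=\tau^\varepsilon$ and set

$$\tau'=\inf\big\{t>\tau:\sup\nolimits_{[\tau,t]}U\ge U_\tau+\varepsilon\big\}\wedge1 .$$

Under (J), the running supremum is continuous. Hence, for $t<1$,

$$\{\tau'\le t\}=\big\{\tau<t,\ \sup\nolimits_{[\tau,t]}U\ge U_\tau+\varepsilon\big\}\in\mathcal F_t ,$$

so $\tau'\in\mathcal T^0$. Also $U\le U_\tau+\varepsilon$ on $[\tau,\tau']$, which gives $R(\sigma,\tau')\le R(\sigma,\tau)+\varepsilon$. Now use (6.1) and (6.2). ∎

### Proof of Theorem 2

Put $V_0=v$, $V_1=\xi$, and $V_s=G_{s,1}\xi$ for the other dyadic $s$. Let $P\in\mathcal P$. We have $D^P_{s,1}\xi\le V_s$, by Lemma 8 or the definition of $v$. For $s<r<1$, take $P_j$ from Lemma 8 at time $r$. Then

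$$D^P_{s,r}V_r=\lim_jD^{P_j}_{s,1}\xi\le V_s\quad P\text{-a.s.},$$

with the limit in $L^1(P)$. So $V$ is a $P$-supersolution for every $P\in\mathcal P$. Define $Y=\overline V$.

Part (a) follows from Propositions 6 and 7. In (c), $\hat\tau$ is a stopping time of the usual augmentation by the début theorem, and $Y_{\hat\tau}=U_{\hat\tau}$ a.s. by right-continuity. Proposition 7(ii) and (4.7) give

$$E^P[R(\sigma,\hat\tau)]\le E^P[Y_{\sigma\wedge\hat\tau}]\le v .$$

*Lower bound in (b).* Fix a dyadic $r\in(t,1)$. Take $P_j$ from Lemma 8 for $V_r$, so that $P_j\in\mathcal Q$. Take $\sigma_m$ and $y^m_r$ from Lemma 5 for $(P_j,r)$. Let $\tau\ge t$. On $\{\tau<r\}\in\mathcal F_r$, the payoff is $U_\tau$. On the complement, apply Lemma 5 to $\tau\vee r$. We obtain

$$E^{P_j}[R^-(\sigma_m,\tau)\mid\mathcal F_{t+}]\ge E^P\big[y^m_r\wedge\inf\nolimits_{[t,r]}U\mid\mathcal F_{t+}\big].$$

The right side does not depend on $\tau$. It tends to $Y_t$ in $L^1(P)$ when $m\to\infty$, then $j\to\infty$, then $r\downarrow t$. So the first game value in (b) is at least $Y_t$.

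*Upper bound in (b).* Apply backward martingale convergence to densities with respect to $(P+Q)/2$. It shows that $Q=P$ on $\mathcal F_{t+}$ if and only if their total variation distance on $\mathcal F_{t^{(k)}}$ tends to $0$. These distances are Borel in $Q$, so $\mathcal Q$ is analytic.

Choose an $\mathcal F_{t+}$-measurable $h$ with $P(h=Y_t)=1$. This event is $t^{(k)}$-determined for every $k$, so it also has probability one under each $Q\in\mathcal Q$. By Lemma 8,

$$D^Q_{t+,1}\xi\le\limsup_kV_{t^{(k)}}=h\quad Q\text{-a.s., for all }Q\in\mathcal Q .$$

Now run the construction of Proposition 10 on $\mathbb D\cap(t,1)$, using the family $\mathcal Q$, the left endpoint $t+$ and the bound $h$. Lemma 9 applies at every step. Set $W_s=U_s$ for dyadic $s\le t$.

The result is a Borel $Q$-supersolution for every $Q\in\mathcal Q$, with $D^Q_{t+,r}W_r\le h$ for all dyadic $r>t$. Letting $r\downarrow t$ in (5.1) gives $\overline W_t\le h$ $Q$-a.s. By (4.6), the single stopping time $\tau_t^\varepsilon\in\mathcal T$ satisfies

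$$E^Q[R(\sigma,\tau_t^\varepsilon)\mid\mathcal F_{t+}]\le h+\varepsilon\qquad\text{for all }Q\in\mathcal Q,\ \sigma\ge t .$$

So the second game value in (b) is at most $Y_t$. The first never exceeds the second, which completes the proof. ∎

### Proof of Theorem 3

If $(x,H,\tau)$ is a hedge, optional sampling gives $x\ge E^P[R(\sigma,\tau)]$ for all $P$ and $\sigma$. Hence $\pi\ge v$.

For the converse we use Nutz's optional decomposition theorem [17, Theorem 2.4 and Example 2.3(ii)]. For continuous $S$ and saturated $\mathcal P$, it states the following. If $Z$ is $\mathbb G$-adapted, càdlàg and a supermartingale under all $P\in\mathcal P$, then there is a $\mathbb G$-predictable $H$, $S$-integrable under each $P$, such that $Z-H\cdot S$ is $P$-a.s. nonincreasing for every $P\in\mathcal P$.

Take $W$ from Proposition 10. As in the proof of [17, Theorem 3.2], we first check that $\overline W_0\le v$ a.s. under each $P$. Let $A\in\mathcal F_{0+}$ with $P(A)>0$. For $0<\delta<1$, saturation gives

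$$(1-\delta)P(\,\cdot\mid A)+\delta P\in\mathcal P .$$

Apply (4.7) to this law and let $\delta\downarrow0$. Then $E^P[\overline W_0\mid A]\le v$ for every such $A$, which proves the claim.

Let $Z=\overline W_{\cdot\wedge\tau^\varepsilon}$, redefined as $0$ on the paths where it is not real-valued and càdlàg. These paths are null for every $P\in\mathcal P$, by Proposition 6. By Proposition 7, $Z$ is a supermartingale under every $P$. The decomposition gives $H$ with

$$v+H\cdot S\ge Z .$$

Under each $P$, the local martingale $H\cdot S$ is thus bounded below by a process of class (D). So it is a supermartingale, and $H\in\mathcal H$. As in (4.6),

$$v+\varepsilon+(H\cdot S)_{t\wedge\tau^\varepsilon}\ge Z_t+\varepsilon\ge R(t,\tau^\varepsilon)\quad\text{for all }t .$$

Therefore $\pi=v$.

Under (J), use $\tau^*=\lim_j\tau_j$ from the proof of Theorem 1(b). Since $\overline W<U$ on $[0,\tau^*)$, Proposition 7(ii) lets us repeat the argument with $Z=\overline W_{\cdot\wedge\tau^*}$. The continuous wealth process $X=v+H\cdot S$ dominates $L$ before $\tau^*$, and

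$$X_{\tau^*}=\lim_jX_{\tau_j}\ge\liminf_j\,(U_{\tau_j}-1/j)\ge U_{\tau^*}.$$

So $(v,H,\tau^*)$ is a hedge. ∎

## 7. Two counterexamples

In both examples $L=-\infty$ on $[0,1)$.

**Right-continuity cannot be omitted.** Let $\mathcal P$ be the laws under which the real continuous canonical process $B$ is a martingale with absolutely continuous quadratic variation and $d\langle B\rangle_t/dt\in[\tfrac12,\tfrac32]$. This is a $G$-expectation. Define $\langle B\rangle$ pathwise as the upper limit of the dyadic quadratic sums, and put $Z_t=\langle B\rangle_t-t$. Let

$$U_t=1_{\{Z_t=0\}}\quad(t<1),\qquad U_1=1_{\{Z_r\ne0\text{ for some }r\in\mathbb D\}} .$$

Let $\tau_n$ be the first $r\in\mathbb D_n$ with $Z_r\ne0$, or $1$ if there is none. Then $U_{\tau_n}\to0$ a.s. under each $P$. So the left side of (1.1) is $0$.

Let $z(t)=\tfrac12\operatorname{dist}(t,\{2^{-k}:k\ge0\})$. For $k\ge0$, let $P_k\in\mathcal P$ be the Gaussian law under which $Z=z1_{[0,2^{-k}]}$. Then $P_k=P_0$ on $\mathcal F_{2^{-k}}$, and $P_k$-a.s. we have $U=1$ outside $(0,2^{-k})$. For every $\tau\in\mathcal T$,

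$$E^{P_k}[U_\tau]\ge1-P_0(0<\tau<2^{-k})\longrightarrow1 .$$

So the right side of (1.1) is $1$.

**Condition (J) cannot be omitted from Theorem 1(c).** In the two-dimensional Skorokhod space, let $\Omega_0$ consist of the paths

$$\omega^{\kappa,\rho}_t=(\kappa t,\ \kappa1_{\{t\ge\rho\}}),\qquad\kappa=\pm1,\quad0<\rho\le\tfrac12 .$$

Let $U$ be the second coordinate, and let $\mathcal P$ be all laws on $\Omega_0$ with $P(\kappa=1)=\tfrac12$. Assumption (P) holds, with $\mathcal P(t,\omega)$ the set of all laws on $\Omega_0\cap\{a_t=a_t\omega\}$.

The sign $\kappa$ is known at time $0+$. Stopping at $0$ if $\kappa=1$, and at $1$ otherwise, gives expected payoff $-\tfrac12$ under every model. Thus $v\le-\tfrac12$.

A stopping time $\tau\in\mathcal T^0$ is either identically $0$, with payoff $0$, or everywhere positive. In the second case choose $0<\rho<\tau(\omega^{1,1/2})\wedge\tfrac12$. The paths $\omega^{1,\rho}$ and $\omega^{1,1/2}$ agree before $\rho$, so $\tau(\omega^{1,\rho})\ge\rho$. The uniform law on $\{\omega^{1,\rho},\omega^{-1,\rho}\}$ then gives $E[U_\tau]\ge0$. So the upper value over $\mathcal T^0$ is $0>v$.
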